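\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\mathcal{D}}

\title[Scattering of a narrow soliton]{A short proof of scattering for a narrow NLS soliton deflected by a potential in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 37K40}
\keywords{Dispersive estimates; soliton dynamics in a potential; scattering.}

\begin{document}

\begin{abstract}
Deng, Soffer and Yao showed that a narrow soliton of the three-dimensional nonlinear Schr\"odinger equation, once deflected by a bump potential, resolves in $H^1$ into a solitary wave and free radiation. We give a short proof. One convolution inequality, valid both during and after the collision, replaces the Lyapunov functional, the channel decomposition and the Strichartz estimates for charge transfer Hamiltonians. The proof also gives a rate of convergence to an exact travelling wave.
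\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the nonlinear Schr\"odinger (NLS) equation on $\R^3$
\begin{equation}\label{nls}
\begin{aligned}
&i\partial_tu=-\tfrac12\Delta u+V_\ep u-F(|u|^2)u,\qquad V_\ep(x)=\ep^2V(\ep x),\\
&u(x,0)=e^{i\ep\bar v_0\cdot x+i\gamma_0}\phi_{\mu_0}(x-\bar a_0/\ep).
\end{aligned}
\end{equation}
The potential $V\ge0$ is smooth and vanishes outside the unit ball. The parameters $\bar a_0,\bar v_0,\gamma_0$ and $\mu_0>0$ are given, and $\ep>0$ is small. For a fixed small $\theta>0$, the nonlinearity is
\begin{equation}\label{F}
F(s^2)=\frac{s^{r+p}}{\theta+s^r}\quad(s\ge0),\qquad 1<p<\tfrac43,\quad \tfrac73<r+p\le4 .
\end{equation}
The ground states $\phi_\mu$ are positive radial solutions of
\begin{equation}\label{ground}
-\tfrac12\Delta\phi_\mu+\mu\phi_\mu=F(\phi_\mu^2)\phi_\mu .
\end{equation}
As in \cite{DSY,RSS2}, they form a smooth branch near $\mu_0$ and decay exponentially, together with their derivatives in $x$ and $\mu$. The substitution $u(x,t)=\ep^{2/p}\psi(\ep x,\ep^2t)$ turns \eqref{nls} into the problem of a soliton of width $\ep$ and velocity $\bar v_0$ meeting the fixed potential $V$. The collision can change this velocity by an amount of order one.

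Put $W_2=F'(\phi_{\mu_0}^2)\phi_{\mu_0}^2$ and $W_1=F(\phi_{\mu_0}^2)+W_2$. Without the potential, the linearization at $\phi_{\mu_0}$ is
\[
\mathscr H=\begin{pmatrix}-\frac12\Delta+\mu_0-W_1&-W_2\\ W_2&\frac12\Delta-\mu_0+W_1\end{pmatrix}.
\]
We work under the two hypotheses of Deng, Soffer and Yao \cite{DSY}. The first is needed only at $\mu_0$.

\medskip
\textbf{Spectral assumptions.} (i) The discrete spectrum of $\mathscr H$ is $\{0\}$, with algebraic multiplicity $8$. (ii) The set $(-\infty,-\mu_0]\cup[\mu_0,\infty)$ contains no eigenvalue of $\mathscr H$, and neither of its endpoints is a resonance.
\medskip

The second says that the soliton leaves the potential. We shall see that its position $a(t)$ and velocity $v(t)$, fixed by the usual orthogonality conditions \eqref{orth}, are always defined for $0\le t\le\ep^{-5/2}$.

\medskip
\textbf{Separation assumption.} For a constant $c_0>0$ independent of $\ep$, there is a time $T_0\in[0,\ep^{-5/2}]$ such that
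\begin{equation}\label{sep}
|a(T_0)+s\,v(T_0)|\ge2\ep^{-1}+c_0\ep s\qquad\text{for all }s\ge0 .
\end{equation}
\smallskip

For $\sigma=(a,v,\gamma,\mu)\in\R^8$ we denote the corresponding travelling wave by
\[
w(x,t;\sigma)=e^{i(v\cdot x+(\mu-|v|^2/2)t+\gamma)}\phi_\mu(x-a-vt).
\]

\begin{thm}\label{main}
Let the spectral assumptions hold and let $\ep$ be sufficiently small. Then \eqref{nls} has a global solution. Under the separation assumption there are $\sigma_+\in\R^8$ and $u_+\in H^1$ such that
\begin{equation}\label{scat}
\|u(t)-w(\cdot,t;\sigma_+)-e^{it\Delta/2}u_+\|_{H^1}\le C_\ep\, t^{-1/4},\qquad t\ge1 .
\end{equation}
The separation assumption holds automatically if the solution of
\begin{equation}\label{newton}
X''=-\nabla V(X),\qquad X(0)=\bar a_0,\quad X'(0)=\bar v_0,
\end{equation}
is unbounded on $[0,\infty)$. In that case, if $\bar v_+$ is the final velocity of $X$,
\[
|v_+-\ep\bar v_+|+|\mu_+-\mu_0|+\|u_+\|_{H^1}\lesssim\ep^2 .
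\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{DSY}, where the free group is written $e^{it\Delta}$ and no rate is given; see also Remark \ref{form}. Separation is not displayed in that statement. It is assumed in \cite[Section 2.3]{DSY}, with a large constant in place of $2$ and with $T_0=C\ep^{-\delta_0}$, $2<\delta_0<\frac52$, which is a special case of \eqref{sep}. Remark \ref{needed} shows that it cannot simply be deleted.
\end{rem}

Theorem \ref{main} follows from Theorems \ref{finite} and \ref{post} below. Two observations make the proof short.

(i) \emph{The evolution need not be restarted after the collision.} In \cite{DSY} an energy method is used up to time $T_0$. It controls the radiation only in $H^1$, so the later analysis has to rest on endpoint Strichartz estimates. At $t=0$, however, there is no radiation, and its source is localized at the soliton. Starting from $t=0$ we can therefore use plain decay estimates throughout.

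(ii) \emph{The potential $V_\ep$ belongs in the unperturbed flow.} It is not small in the critical space $L^{3/2}$. But by scaling, the group generated by $-\frac12\Delta+V_\ep$ decays like $t^{-3/2}$ uniformly in $\ep$, and it differs from the free group by $O(\ep^2t)$ on $L^2$. Between weights centered at the soliton, the two groups are thus close in a norm integrable in time. This holds wherever the soliton is, so no channels have to be separated.

To state the resulting linear estimate, let
\[
Y=L^4+L^\infty,\qquad Y_*=L^1\cap L^{4/3},\qquad k(t)=\min\{t^{-3/4},t^{-5/4}\},
\]
and write $(k*g)(t)=\int_0^tk(t-s)g(s)\,ds$. We identify a function $f$ with the pair $(f,\bar f)$. Let $Wf=W_1f+W_2\bar f$, let $P_b$ be the Riesz projection of $\mathscr H$ at $0$, and let $P_c=I-P_b$. For $C^1$ paths $a(t)\in\R^3$ and $\beta(t)\in\R$, set
\begin{equation}\label{frame}
S(t)f=e^{-i\beta(t)}f(\cdot+a(t)),\qquad H(t)=-\tfrac12\Delta+i\dot a\cdot\nabla+\dot\beta+V_\ep(\cdot+a).
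\end{equation}
Thus $H(t)$ is the Hamiltonian $-\frac12\Delta+V_\ep$ seen in the moving frame $S(t)$.

\begin{thm}\label{linear}
Under the spectral assumptions there are $\delta_1,C>0$ with the following property. Suppose that $\ep+|\dot a|+|\dot\beta-\mu_0|\le\delta_1$ on $[0,T]$, that $G\in L^1([0,T];L^2)$, and that $Z\in C([0,T];L^2)$ solves
\begin{equation}\label{lineq}
i\partial_tZ=H(t)Z-WZ+G,\qquad Z(0)=0 .
\end{equation}
Then, at every time in $[0,T]$,
\[
\|Z\|_Y\le C\,k*\big(\|G\|_{Y_*}+\|P_bZ\|_{2}\big).
\]
The constants do not depend on $\ep$, $T$, $a$ or $\beta$.
\end{thm}

The proof is in Section \ref{s-linear}. Its scheme is due to Beceanu \cite{Bec}, who treats one moving potential by correcting it on the discrete spectrum and comparing the moving and the static Duhamel kernels between weights. We add the observation that the same comparison disposes of the second potential $V_\ep$, and we carry it out pointwise in time. No theorem of \cite{Bec} or \cite{DSY} is used. Apart from the Cauchy theory, we quote only two dispersive estimates for time-independent operators, neither of which involves $\ep$. For charge transfer models with fixed potentials, see \cite{RSS1,Chen,DSY2}.

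We close with the other sources of the argument and some related work. Newton's law for solitons over long finite times was derived by Bronski and Jerrard \cite{BJ}, by Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}, and by Holmer and Zworski \cite{HZ}. Our modulation equations are essentially those of \cite{FGJS}. Coupling such equations to decay estimates is the classical method of Soffer and Weinstein \cite{SW}, Buslaev and Perelman \cite{BP}, and Cuccagna \cite{Cuc}. Our sum spaces and limiting trajectories are close to those of Rodnianski, Schlag and Soffer \cite{RSS2} and Perelman \cite{Per}. Cuccagna and Maeda \cite{CM} proved scattering when the soliton interacts weakly with the potential, and Bambusi and Maspero \cite{BM} controlled the motion in a small potential for very long times. The only earlier proof of the scattering statement in Theorem \ref{main} known to us is that of \cite{DSY}.

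\section{Analysis of the interaction}

\subsection{Preliminaries and spectral facts}

Implicit constants never depend on $\ep$, on time, or on the small numbers $\delta$ and $\delta_1$. We write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$ and $\rho=\langle x\rangle^{-3}$. H\"older's inequality gives
\begin{equation}\label{holder}
\begin{aligned}
|\langle f,g\rangle|&\lesssim\|f\|_Y\|g\|_{Y_*},&\qquad \|qf\|_{Y_*}&\lesssim\|q\|_{L^1\cap L^2}\|f\|_Y,\\
\|\rho f\|_{Y_*}&\lesssim\|f\|_2,& \|qf\|_2&\lesssim\|q\|_{L^2\cap L^4}\|f\|_Y .
\end{aligned}
\end{equation}
Since $k$ is decreasing and integrable,
\begin{equation}\label{kk}
(k*k)(t)\le2\|k\|_1\,k(t/2)\le C_0k(t).
\end{equation}

\begin{lem}\label{absorb}
Let $f,g\ge0$ be bounded on $[0,T]$. If $g\le k*(f+\eta g)$ with $0\le\eta\le1/(2C_0)$, then $g\le2\,k*f$.
\end{lem}

\begin{proof}
Convolving with $k$ gives $k*g\le C_0\,k*f+\frac12k*g$. Hence $\eta\,k*g\le k*f$.
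\end{proof}

We regard $N(z)=F(|z|^2)z$ as a map of $\R^2$, so that $W=N'(\phi_{\mu_0})$. By \eqref{F}, $N$ is $C^2$ and $|N^{(j)}(z)|\lesssim\min\{|z|^{r+p+1-j},|z|^{p+1-j}\}$ for $j\le2$. As $p<2<r+p$,
\begin{equation}\label{N}
|N'(z)|\lesssim|z|^p,\qquad |N''(z)|\lesssim|z| .
\end{equation}

\begin{pro}\label{known}
{\rm(I)} Problem \eqref{nls} has a unique solution $u\in C(\R;H^2)\cap C^1(\R;L^2)$, and it is bounded in $H^1$.

{\rm(II)} $\|e^{-it(-\Delta/2+V)}\|_{1\to\infty}\lesssim|t|^{-3/2}$.

{\rm(III)} Under the spectral assumptions, $\|e^{-it\mathscr H}P_c\|_{2\to2}\lesssim1$ and $\|e^{-it\mathscr H}P_c\|_{1\to\infty}\lesssim|t|^{-3/2}$.
\end{pro}

\begin{proof}
Part (I) is the standard theory for a mass-subcritical nonlinearity and $H^2$ data; see \cite{Kato} and \cite[Chapters 4--6]{Caz}.

By \cite[Theorem 2]{GS} (see also \cite{JSS}), the bound (II) holds on the absolutely continuous subspace if $|V|\lesssim\langle x\rangle^{-\nu}$ for some $\nu>3$ and zero is neither an eigenvalue nor a resonance. Our $V$ has compact support, so a zero-energy eigenfunction or resonance tends to $0$ at infinity. It then vanishes by the maximum principle, because $V\ge0$. There is no negative spectrum, and the positive spectrum is absolutely continuous. So that subspace is all of $L^2$.

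Part (III) is \cite[Theorems 1 and 2]{ES}; see also \cite{Cuc}. Besides (ii), those theorems require that $\left(\begin{smallmatrix}W_1&W_2\\W_2&W_1\end{smallmatrix}\right)$ be positive and $O(\langle x\rangle^{-\nu})$ for some $\nu>10$, and that $L_-=-\frac12\Delta+\mu_0-W_1+W_2\ge0$. Here $W_1>W_2\ge0$ decay exponentially, and $L_-$ annihilates the positive function $\phi_{\mu_0}$.
\end{proof}

The boosted ground state $\varphi=\varphi_{v,\mu}=e^{iv\cdot x}\phi_\mu$ satisfies
\begin{equation}\label{boost}
\big(-\tfrac12\Delta+iv\cdot\nabla+\mu+\tfrac12|v|^2\big)\varphi=N(\varphi).
\end{equation}
Introduce the eight functions and the symmetric real-linear operator
\[
\xi=(\xi_1,\dots,\xi_8)=(\varphi,\ i\nabla\varphi,\ x\varphi,\ -i\partial_\mu\varphi),\qquad
L_{v,\mu}=-\tfrac12\Delta+iv\cdot\nabla+\mu+\tfrac12|v|^2-N'(\varphi).
\]
Differentiating \eqref{boost} with respect to phase, position, $v$ and $\mu$ gives
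\begin{equation}\label{root}
L_{v,\mu}(i\xi)=(0,\ 0,\ -i\nabla\varphi-v\varphi,\ -\varphi).
\end{equation}
Each entry lies in the real span of the $\xi_j$.

Write $\xi^0$ and $L$ for the values at $(v,\mu)=(0,\mu_0)$. Under our identification, $-i\mathscr H$ acts as $-iL$. By \eqref{root} and (i), the range of $P_b$ is spanned by the $i\xi^0_j$. By the symmetry of $L$, its kernel is $\{f:\langle f,\xi_j^0\rangle=0\text{ for all }j\}$. Consequently
\begin{equation}\label{Pb}
\|\rho^{-1}P_bf\|_2\lesssim\|P_bf\|_2\lesssim\sum_j|\langle f,\xi^0_j\rangle| .
\end{equation}
Moreover $\langle\phi_\mu,\partial_\mu\phi_\mu\rangle\ne0$ at $\mu_0$. Otherwise $L_-g=\partial_\mu\phi_\mu$ would have a real solution, and $ig$ would be a ninth root vector.

Now let $\Omega_{j\ell}=\langle\xi_\ell,i\xi_j\rangle$. At $(0,\mu_0)$ this matrix pairs $\xi_1$ only with $\xi_8$, with entries $\pm\langle\phi_\mu,\partial_\mu\phi_\mu\rangle$. It pairs $i\partial_n\varphi$ only with $x_n\varphi$, with entries $\pm\frac12\|\phi_\mu\|_2^2$. Hence $\Omega$ has a uniformly bounded inverse near $(0,\mu_0)$.

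\subsection{During the interaction}

With $S(t)$ as in \eqref{frame}, we decompose the solution as
\begin{equation}\label{orth}
S(t)u(t)=\varphi_{v(t),\mu(t)}+R(t),\qquad \langle R(t),\xi_j\rangle=0\quad(1\le j\le8),
\end{equation}
where $\xi$ is evaluated at $(v(t),\mu(t))$. At $t=0$ we take
\[
(\beta,a,v,\mu)=(\gamma_0+\bar v_0\cdot\bar a_0,\ \bar a_0/\ep,\ \ep\bar v_0,\ \mu_0),\qquad\text{so that }R(0)=0 .
\]
Fix a small $\delta>0$ and let $\ep\ll\delta$. Call $[0,T]$ \emph{admissible} if it carries a $C^1$ path $(\beta,a,v,\mu)$ with these initial values that satisfies \eqref{orth} and
\begin{equation}\label{boot}
\|R\|_{H^1}+|v|+|\mu-\mu_0|\le\delta .
\end{equation}
Let $T^*$ be the supremum of such $T$. Lemma \ref{cont} shows that $T^*>0$ and that the path is unique.

The deviation from the classical equations of motion is the vector
\[
\alpha=(\alpha_\beta,\alpha_a,\alpha_v,\alpha_\mu)=\big(\dot\beta-\mu-\tfrac12|v|^2+V_\ep(a),\ \ \dot a-v,\ \ \dot v+\nabla V_\ep(a),\ \ \dot\mu\big).
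\]
The radiation in the original frame is $\widetilde R=S(t)^{-1}R$. Choose $b>0$ so that $\phi_\mu$ and its derivatives of order at most two in $(x,\mu)$ are $O(e^{-3b|x|})$ near $\mu_0$. We measure the overlap of the soliton with the potential, and the time spent near it, by
\[
m(t)=\exp\big(-b\,(|a(t)|-\ep^{-1})_+\big)\le1,\qquad M(t)=\int_0^tm(s)\,ds .
\]

\begin{thm}\label{finite}
Let the spectral assumptions hold, and let $\delta$ and then $\ep$ be small enough. On $[0,T^*)$ we have
\begin{gather}
\|R\|_Y+\|\nabla R\|_Y\lesssim\ep^4\,k*m,\qquad |\alpha|\lesssim\ep^4m+\ep^8(k*m)^2,\label{e1}\\
\|(i\partial_t+\tfrac12\Delta)\widetilde R\|_{H^1}\lesssim\ep^4(m+k*m),\label{e2}\\
\|R(t)\|_{H^1}+\int_0^t|\alpha|\,ds\lesssim\ep^4M(t).\label{e3}
\end{gather}
If $T^*<\infty$, then $M(T^*)>2\ep^{-5/2}$. In particular $T^*>\ep^{-5/2}$ in all cases. If the solution of \eqref{newton} is unbounded on $[0,\infty)$, then \eqref{sep} holds at a time $T_0=O(\ep^{-2})$, and $v(T_0)=\ep\bar v_++O(\ep^2)$.
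\end{thm}

\subsection{After the interaction}

Separation is needed only to make $m$ decay.

\begin{thm}\label{post}
In the setting of Theorem \ref{finite}, suppose also that the separation assumption holds. Then $T^*=\infty$, and \eqref{scat} holds with
\[
|v_+-v(T_0)|+|\mu_+-\mu_0|+\|u_+\|_{H^1}\lesssim\ep^4T_0+\ep^3 .
\]
\end{thm}

These two theorems and Proposition \ref{known}(I) give Theorem \ref{main}.

\section{The proof of Theorem \ref{finite}}

\subsection{The modulation equations}

We work on an admissible interval. The function $Su$ solves $i\partial_t(Su)=H(t)Su-N(Su)$. Subtracting \eqref{boost}, we find
\begin{equation}\label{Req}
i\partial_tR=H(t)R-\big(N(\varphi+R)-N(\varphi)\big)+E,\qquad E=\alpha\cdot\xi+\mathcal V\varphi,
\end{equation}
where $\mathcal V(x)=V_\ep(x+a)-V_\ep(a)-x\cdot\nabla V_\ep(a)$.

The function $V_\ep(x+a)$ vanishes on the ball $|x|<(|a|-\ep^{-1})_+$, and $me^{b|x|}\ge1$ outside this ball. Taylor's formula therefore gives
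\begin{equation}\label{taylor}
\begin{gathered}
|\nabla V_\ep(a)|\lesssim\ep^3m,\qquad |V_\ep(x+a)-V_\ep(a)|\lesssim\ep^3m\,|x|e^{b|x|},\\
|\mathcal V|+|\nabla\mathcal V|\lesssim\ep^4m\,\langle x\rangle^2e^{b|x|}.
\end{gathered}
\end{equation}
Note also that $\|R\|_Y\le\|R\|_4\lesssim\delta$ by \eqref{boot}.

\begin{lem}\label{mod}
On an admissible interval,
\begin{equation}\label{alpha}
|\alpha|\lesssim\ep^4m+\|R\|_Y^2,\qquad |E|+|\nabla E|\lesssim\big(\ep^4m+\delta\|R\|_Y\big)e^{-b|x|}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating the orthogonality conditions gives
\[
\langle i\partial_tR,i\xi_j\rangle=-\langle R,\dot v\cdot\partial_v\xi_j+\dot\mu\,\partial_\mu\xi_j\rangle=O\big((|\alpha|+\ep^3m)\|R\|_Y\big).
\]
On the left we insert \eqref{Req}, written as
\[
i\partial_tR=L_{v,\mu}R+\big(\alpha_\beta+i\alpha_a\cdot\nabla+V_\ep(\cdot+a)-V_\ep(a)\big)R-Q+\alpha\cdot\xi+\mathcal V\varphi,
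\]
with $Q=N(\varphi+R)-N(\varphi)-N'(\varphi)R$. The first term contributes nothing, by symmetry, \eqref{root} and \eqref{orth}. The second contributes $O((|\alpha|+\ep^3m)\|R\|_Y)$, by \eqref{taylor} and an integration by parts. Since $|Q|\lesssim(|\varphi|+|R|)|R|^2$, the third contributes $O(\|R\|_Y^2)$, by \eqref{holder} with $q=(|\varphi|+|R|)|\xi_j|$. The last two contribute $(\Omega\alpha)_j+O(\ep^4m)$. Inverting $\Omega$, we get
\[
|\alpha|\lesssim\delta|\alpha|+\ep^3m\|R\|_Y+\|R\|_Y^2+\ep^4m .
\]
As $\ep^3m\|R\|_Y\le\ep^6m+\|R\|_Y^2$, the first estimate follows. The second follows from the first and \eqref{taylor}.
\end{proof}

\begin{lem}\label{cont}
We have $T^*>0$, and the path is unique. If $T^*<\infty$, then $[0,T^*]$ is admissible and equality holds in \eqref{boot} at $T^*$.
\end{lem}

\begin{proof}
The eight functions $\langle e^{-i\beta}u(\cdot+a,t)-\varphi_{v,\mu},\xi_j\rangle$ are $C^1$ in $(t,\beta,a,v,\mu)$. Their Jacobian in $(\beta,a,v,\mu)$ is $\Omega+O(\|R\|_{H^1})$, which is invertible under \eqref{boot}. The implicit function theorem gives local existence and uniqueness. If $T^*<\infty$, the path has a limit at $T^*$, because its derivative is bounded by Lemma \ref{mod}. The implicit function theorem extends it as a $C^1$ solution of \eqref{orth} past $T^*$. So \eqref{boot} cannot be strict at $T^*$.
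\end{proof}

\subsection{Decay of the radiation}

By \eqref{boot} and \eqref{alpha}, $\ep+|\dot a|+|\dot\beta-\mu_0|\lesssim\delta$. Hence Theorem \ref{linear} applies when $\delta$ is small. For $0\le s\le1$, \eqref{N} and \eqref{boot} give
\begin{equation}\label{q}
|N'(\varphi+sR)-W|\lesssim q:=(\phi_{\mu_0}+|\varphi|+|R|)(|\varphi-\phi_{\mu_0}|+|R|),\qquad\|q\|_{L^1\cap L^2}\lesssim\delta .
\end{equation}

First take $Z=R$. It solves \eqref{lineq} with
\[
G=E-\int_0^1\big(N'(\varphi+sR)-W\big)R\,ds .
\]
By \eqref{holder}, \eqref{alpha} and \eqref{q}, $\|G\|_{Y_*}\lesssim\ep^4m+\delta\|R\|_Y$. Since $\langle R,\xi_j^0\rangle=\langle R,\xi_j^0-\xi_j\rangle$, \eqref{Pb} gives $\|P_bR\|_2\lesssim\delta\|R\|_Y$. Therefore
\[
\|R\|_Y\lesssim k*\big(\ep^4m+\delta\|R\|_Y\big),
\]
and Lemma \ref{absorb} yields $\|R\|_Y\lesssim\ep^4\,k*m$.

Next take $Z=\partial_nR$, $n=1,2,3$. Differentiating \eqref{Req}, we see that it solves \eqref{lineq} with
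\[
G=\partial_nE+(\partial_nV_\ep)(\cdot+a)R-\big(N'(\varphi+R)-N'(\varphi)\big)\partial_n\varphi-\big(N'(\varphi+R)-W\big)Z .
\]
The functions $\nabla V_\ep=\ep^3(\nabla V)(\ep\,\cdot)$ and $(|\varphi|+|R|)|\nabla\varphi|$ are bounded in $L^1\cap L^2$, uniformly in $\ep$. So the two middle terms are $O(\|R\|_Y)$ in $Y_*$. The last term is $O(\delta\|Z\|_Y)$ by \eqref{q}. An integration by parts in \eqref{Pb} gives $\|P_bZ\|_2\lesssim\|R\|_Y$. Thus
\[
\|Z\|_Y\lesssim k*\big(\ep^4m+\|R\|_Y+\delta\|Z\|_Y\big).
\]
Here $\|Z\|_Y$ is bounded on the interval, because $R$ is continuous in $H^2$. Lemma \ref{absorb} and \eqref{kk} give $\|Z\|_Y\lesssim\ep^4\,k*m$. Together with \eqref{alpha}, this proves \eqref{e1}.

Finally, \eqref{Req} says that
\[
(i\partial_t+\tfrac12\Delta)\widetilde R=S^{-1}(J+E),\qquad J=V_\ep(\cdot+a)R-N(\varphi+R)+N(\varphi).
\]
By \eqref{N}, $|J|+|\nabla J|\lesssim\tilde q\,(|R|+|\nabla R|)$, where
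\[
\tilde q=(V_\ep+|\nabla V_\ep|)(\cdot+a)+(|\varphi|+|R|)^p+(|\varphi|+|R|)|\nabla\varphi| .
\]
Since $2<2p<4p<6$, Sobolev's inequality shows that $\|\tilde q\|_{L^2\cap L^4}\lesssim1$. Now \eqref{e2} follows from \eqref{holder}, \eqref{e1} and \eqref{alpha}.

\subsection{End of the proof}

We have $k*m\le\|k\|_1$ and $\int_0^tk*m\le\|k\|_1M(t)$. Since $\widetilde R(0)=0$, and both $S(t)$ and $e^{it\Delta/2}$ preserve the $H^1$ norm, integrating \eqref{e1} and \eqref{e2} gives \eqref{e3}. Using also $|\dot v|\lesssim|\alpha|+\ep^3m$, we obtain
\[
\|R(t)\|_{H^1}+|v(t)|+|\mu(t)-\mu_0|\lesssim\ep+\ep^3M(t).
\]
If $T^*<\infty$ and $M(T^*)\le2\ep^{-5/2}$, the right side is $O(\ep^{1/2})$ at $T^*$. For small $\ep$ this contradicts Lemma \ref{cont}. As $M(t)\le t$, it follows that $T^*>\ep^{-5/2}$.

It remains to compare with \eqref{newton}. Put $X_\ep(\tau)=\ep\,a(\tau/\ep^2)$ and $\Xi_\ep(\tau)=\ep^{-1}v(\tau/\ep^2)$. By \eqref{e1}, $|\alpha|\lesssim\ep^4$, so
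\[
X_\ep'=\Xi_\ep+O(\ep^3),\qquad \Xi_\ep'=-\nabla V(X_\ep)+O(\ep).
\]
Gronwall's inequality gives $(X_\ep,\Xi_\ep)=(X,X')+O(\ep)$ on each fixed bounded interval. If $X$ is unbounded, then at some time $|X|>1$ and $X\cdot X'>0$. From then on $X$ moves with a constant velocity $\bar v_+\ne0$. Let $e=\bar v_+/|\bar v_+|$, choose a later time $\tau_0$ with $X(\tau_0)\cdot e\ge3$, and set $T_0=\tau_0\ep^{-2}$. Then $v(T_0)=\ep\bar v_++O(\ep^2)$ and, for small $\ep$,
\[
\big(a(T_0)+s\,v(T_0)\big)\cdot e\ge2\ep^{-1}+\tfrac12|\bar v_+|\,\ep s\qquad(s\ge0).
\]
This implies \eqref{sep}. \qed

\section{The proof of Theorem \ref{post}}

\subsection{The soliton does not return}

We claim that
\begin{equation}\label{away}
|a(T_0+s)|\ge\ep^{-1}+\tfrac12c_0\ep s\qquad\text{for }0\le s<T^*-T_0 .
\end{equation}
The inequality is strict at $s=0$. As long as it holds, $V_\ep(a)$ and $\nabla V_\ep(a)$ vanish, and
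\begin{equation}\label{mdecay}
m(T_0+s)\le e^{-bc_0\ep s/2},\qquad M(T_0+s)\le T_0+\frac{2}{bc_0\ep}\le2\ep^{-5/2}.
\end{equation}
Then $\int|\alpha|\lesssim\ep^{3/2}$ by \eqref{e3}. Integrating $\dot v=\alpha_v$ and $\dot a=v+\alpha_a$, we get
\[
|a(T_0+s)-a(T_0)-s\,v(T_0)|\lesssim\ep^{3/2}(1+s).
\]
By \eqref{sep}, the inequality in \eqref{away} therefore stays strict when $\ep$ is small, and the claim follows by continuity. So \eqref{mdecay} holds up to $T^*$, and Theorem \ref{finite} forces $T^*=\infty$.

\subsection{End of the proof}

In this paragraph the $O$-constants may depend on $\ep$. By \eqref{mdecay}, $m\le C_\ep k$, so $k*m=O(t^{-5/4})$ by \eqref{kk}. Hence \eqref{e2} shows that the derivative of $e^{-it\Delta/2}\widetilde R(t)$ is $O(t^{-5/4})$ in $H^1$. This function therefore has a limit $u_+\in H^1$, and
\[
\|\widetilde R(t)-e^{it\Delta/2}u_+\|_{H^1}=O(t^{-1/4}).
\]
By \eqref{e1} and \eqref{mdecay}, $\alpha=O(t^{-5/2})$. The potential terms in $\alpha$ vanish for $t\ge T_0$. Integrating first the equations for $v,\mu$ and then those for $a,\beta$, we find constants $v_+,\mu_+,a_+,\beta_+$ with
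\begin{gather*}
v=v_++O(t^{-3/2}),\qquad \mu=\mu_++O(t^{-3/2}),\\
a=a_++v_+t+O(t^{-1/2}),\qquad\beta=\beta_++(\mu_++\tfrac12|v_+|^2)t+O(t^{-1/2}).
\end{gather*}
The map $(\beta,a,v,\mu)\mapsto e^{i\beta}\varphi_{v,\mu}(\cdot-a)\in H^1$ is Lipschitz, uniformly in $\beta$ and $a$. With $\sigma_+=(a_+,v_+,\beta_+-v_+\cdot a_+,\mu_+)$ we conclude that
\[
\|S(t)^{-1}\varphi-w(\cdot,t;\sigma_+)\|_{H^1}=O(t^{-1/2}).
\]
Since $u=S^{-1}\varphi+\widetilde R$, this proves \eqref{scat}.

The bounds on $v_+$, $\mu_+$ and $u_+$, with constants independent of $\ep$, follow from \eqref{e3} and \eqref{mdecay}. \qed

\begin{rem}\label{form}
In \cite[Theorem 2.2]{DSY} the center and phase of the limiting wave are written with the integrals $\int_0^tv\,ds$ and $\int_0^t(\dot v\cdot a+\frac12|v|^2-\mu)\,ds$. By the rates above, these differ from $v_+t$ and $(\frac12|v_+|^2-\mu_+)t$ by convergent quantities. So that form of the conclusion follows as well, after shifting $a_+$ and $\gamma_+$.
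\end{rem}

\begin{rem}\label{needed}
Some escape condition is necessary. Let $V\not\equiv0$ be even and let $\bar a_0=\bar v_0=0$, so that $u$ is even. Suppose that
\[
u-e^{i(v_+\cdot x+\vartheta(t))}\phi_{\mu_+}(x-y(t))-e^{it\Delta/2}u_+\to0\quad\text{in }H^1
\]
for some functions $\vartheta$ and $y$. The free wave tends to $0$ in $L^4$, so evenness forces $y(t)\to0$ and $v_+=0$. Now $u$ is bounded in $H^1$ and $\partial_tu$ is bounded in $H^{-1}$. Along a sequence $t_n\to\infty$, the translates $u(t_n+\cdot)$ therefore converge in $C([0,1];L^4_{\rm loc})$. The limit solves the equation in \eqref{nls} and has the form $c(t)\phi_{\mu_+}$ with $|c|=1$. By \eqref{ground}, $i\dot c=(V_\ep(x)-\mu_+)c$ for every $x$. This is impossible, as $V$ is not constant.
\end{rem}

\section{The proof of Theorem \ref{linear}}\label{s-linear}

\subsection{Three propagators}

Let $H_\ep=-\frac12\Delta+V_\ep$ and $L_0=-\frac12\Delta+\mu_0$. Define
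\[
U(t,s)=S(t)e^{-i(t-s)H_\ep}S(s)^{-1},\qquad U_0(t)=e^{-itL_0},\qquad U_1(t)=e^{-itL}(P_c+e^{-t}P_b).
\]
The first is the propagator of $H(t)$. The third is the linearized flow with its root space damped. Its generator is
\[
-iL-P_b=-iL_0+B,\qquad B:=iW-P_b .
\]
By \eqref{Pb} and the decay of $W$,
\begin{equation}\label{B}
\|Bf\|_{Y_*}\lesssim\|\rho^{-1}Bf\|_2\lesssim\|\rho f\|_2 .
\end{equation}

\begin{lem}\label{kernels}
Assume that $\ep+|\dot a|+|\dot\beta-\mu_0|\le\delta_1\le1$. For $\tau=t-s>0$,
\begin{gather}
\|U(t,s)\|_{Y_*\to Y}+\|\rho\,U_1(\tau)\rho\|_{2\to2}\lesssim k(\tau),\label{k1}\\
\|\rho\,(U(t,s)-U_0(\tau))\rho\|_{2\to2}\lesssim\delta_1^{1/10}k(\tau).\label{k2}
\end{gather}
\end{lem}

\begin{proof}
If $K_\tau(x,y)$ is the kernel of $e^{-i\tau(-\Delta/2+V)}$, then $e^{-i\tau H_\ep}$ has kernel $\ep^3K_{\ep^2\tau}(\ep x,\ep y)$. Proposition \ref{known}(II) thus gives $\|U(t,s)\|_{1\to\infty}\lesssim\tau^{-3/2}$, uniformly in $\ep$. Since $U$ is unitary, interpolation gives $\|U(t,s)\|_{4/3\to4}\lesssim\tau^{-3/4}$. This proves the first half of \eqref{k1}.

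As $\rho\in L^2\cap L^\infty$, the $L^2\to L^2$ and $L^1\to L^\infty$ bounds also give
\begin{equation}\label{k3}
\|\rho\,U(t,s)\rho\|_{2\to2}+\|\rho\,U_0(\tau)\rho\|_{2\to2}+\|\rho\,U_1(\tau)\rho\|_{2\to2}\lesssim\langle\tau\rangle^{-3/2}.
\end{equation}
For $U_1$ we used Proposition \ref{known}(III) and the fact that $e^{-i\tau L}P_b$ grows at most polynomially. This completes \eqref{k1}.

For \eqref{k2}, let $\widetilde U=S(t)e^{i\tau\Delta/2}S(s)^{-1}$. Duhamel's formula gives
\[
\|U(t,s)-\widetilde U\|_{2\to2}\le\tau\|V_\ep\|_\infty\lesssim\delta_1\tau .
\]
The kernel of $\widetilde U$ is
\[
(2\pi i\tau)^{-3/2}\exp\Big(i\frac{|x-y+a(t)-a(s)|^2}{2\tau}-i\big(\beta(t)-\beta(s)\big)\Big).
\]
The kernel of $U_0(\tau)$ is obtained by replacing the increments of $a$ and $\beta$ with $0$ and $\mu_0\tau$. The two phases differ by at most $\delta_1(|x-y|+2\tau)$. Since $\langle x\rangle\rho\in L^2$, the Hilbert--Schmidt norm of $\rho(\widetilde U-U_0(\tau))\rho$ is $O(\delta_1(1+\tau)\tau^{-3/2})$. Hence the left side of \eqref{k2} is $O(\delta_1(\tau+\tau^{-3/2}))$. Taking a geometric mean with \eqref{k3}, we bound it by a constant times
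\[
\delta_1^{1/10}(\tau+\tau^{-3/2})^{1/10}\langle\tau\rangle^{-27/20}\lesssim\delta_1^{1/10}k(\tau).\qedhere
\]
\end{proof}

\subsection{End of the proof}

Let $(\D f)(t)=\int_0^tU(t,s)f(s)\,ds$, and define $\D_0$ and $\D_1$ in the same way from $U_0(t-s)$ and $U_1(t-s)$. Since $iW=B+P_b$, equation \eqref{lineq} reads
\begin{equation}\label{duh}
Z=h+\D BZ,\qquad h=\D(P_bZ-iG).
\end{equation}
The generators of $U_1$ and $U_0$ differ by $B$, so $\D_1=\D_0+\D_1B\D_0$. It follows that $(I+\D_1B)(I-\D_0B)=I$ on $C([0,T];L^2)$. Therefore
\[
Z=(I+\D_1B)\zeta,\qquad\zeta:=(I-\D_0B)Z=h+(\D-\D_0)BZ .
\]
Put $g=\|\rho Z\|_2$, a bounded function on $[0,T]$. By \eqref{holder}, \eqref{B} and Lemma \ref{kernels},
\[
g\lesssim\|\rho\zeta\|_2+k*\|\rho\zeta\|_2,\qquad\|\rho\zeta\|_2\lesssim\|h\|_Y+\delta_1^{1/10}\,k*g .
\]
Convolving with $k$ and using \eqref{kk}, we obtain
\[
k*g\lesssim k*\|h\|_Y+\delta_1^{1/10}\,k*g .
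\]
For small $\delta_1$ the last term is absorbed. Returning to \eqref{duh}, we conclude that
\[
\|Z\|_Y\lesssim\|h\|_Y+k*g\lesssim\|h\|_Y+k*\|h\|_Y .
\]
Finally, $\|h\|_Y\lesssim k*(\|G\|_{Y_*}+\|P_bZ\|_2)$ by \eqref{k1} and \eqref{Pb}. One more use of \eqref{kk} proves the theorem. \qed

\end{document}
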